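\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]

\newcommand{\class}[1]{\textup{#1}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\I}{I}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A least-squares proof that QIP(2) is contained in PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jain, Upadhyay, and Watrous that
$\class{QIP}(2)\subseteq\class{PSPACE}$. The simulation only multiplies
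matrices and solves linear equations, in exact rational arithmetic. It needs
no matrix exponentials, no Golden--Thompson inequality, and no analysis of
precision. A small modification proves $\class{QIP}\subseteq\class{PSPACE}$.
\end{abstract}

\section{Introduction}

Classical interactive proof systems \cite{Bab85,GMR89} recognize exactly the
problems in $\class{PSPACE}$ \cite{LFKN92,Sha92}. The upper bound is the easy
half of this theorem, since one can evaluate the game tree of the interaction.
For quantum interactive proof systems \cite{Wat03} the upper bound is harder.
Write $\class{QIP}$ for the corresponding class, and $\class{QIP}(m)$ for its
restriction to $m$ messages. Kitaev and Watrous \cite{KW00} showed that
$\class{QIP}=\class{QIP}(3)\subseteq\class{EXP}$. Jain, Upadhyay, and Watrous
\cite{JUW09} then proved
\[
\class{QIP}(2)\subseteq\class{PSPACE},
\]
and Jain, Ji, Upadhyay, and Watrous \cite{JJUW11} extended this bound to
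$\class{QIP}$. Liu \cite{Liu26} has recently shown that
$\class{PSPACE}\subseteq\class{QIP}(2)$, so the containment is an equality.

All of the proofs of this containment that we know of
\cite{JUW09,JJUW11,Wu10,GW13,MY23} use the matrix multiplicative weights
method \cite{WK06,AK07}. The simplest is due to Wu \cite{Wu10}, and is the one
presented by Vidick and Watrous \cite[Section~4.4]{VW16}. After error
reduction, it passes from fidelity to trace distance by the Fuchs--van de Graaf
inequalities, and proves a regret bound from the Golden--Thompson inequality.
It then needs parallel algorithms that approximate matrix exponentials and
spectral projections, and an analysis of the errors they introduce. These
ingredients remain when the proof is specialized to two messages.

In this paper we prove $\class{QIP}(2)\subseteq\class{PSPACE}$ without any of
them. Our algorithm starts from the maximally mixed state on the verifier's
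accepting subspace and applies a sequence of filters to it. Each filter is the
solution of a least-squares problem, so it can be computed exactly. The
analysis consists of completing a square and applying the triangle inequality.
The results we quote are the equivalence of purifications, semidefinite
programming duality, parallel algorithms for arithmetic and matrix inversion,
and the simulation of circuit depth by space. The error reduction that we need
is proved here.

Several of the ideas have earlier sources. The plan of running polynomially
many parallel steps on exponentially large matrices is that of \cite{JUW09}.
The closest precedent for our iteration is Aaronson's proof of
$\class{BQP/qpoly}\subseteq\class{PP/poly}$ \cite{Aar05}, which repeatedly
postselects the maximally mixed state on tests that an amplified advice state
is almost sure to pass. That argument was made into an online learning
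algorithm in \cite[Section~4]{ACHKN18}. The linear equation defining our
filters is Personick's equation for a quantum estimator of least mean-square
error \cite{Per71}. Taking tensor powers of a dual solution is a standard
approach to parallel repetition (see \cite[Chapter~4]{VW16}). What is new, as
far as we know, is the combination of these ideas into an exact simulation of
quantum interactive proofs.

Sections~\ref{sec:prelim} and~\ref{sec:qip2} contain background, and
Section~\ref{sec:overview} outlines the simulation. The proof itself is in
Sections~\ref{sec:prepare}, \ref{sec:test}, and~\ref{sec:implement}.
Section~\ref{sec:three}, on which nothing else depends, treats three messages,
and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear algebra notation}

All vector spaces are complex and finite-dimensional. We write
$\ip{A}{B}=\tr(A^*B)$, and $A\le B$ means that $B-A$ is positive semidefinite.
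Projections are orthogonal projections. The spectral norm is $\norm{A}$ and the
Frobenius norm is $\norm{A}_2=\sqrt{\ip{A}{A}}$. They satisfy
$\norm{A}\le\norm{A}_2$ and $\norm{AB}_2\le\norm{A}\norm{B}_2$. A
\emph{contraction} is an operator of spectral norm at most~$1$.

When an operator $K$ on $\Z$ multiplies an operator $B$ on $\Y\otimes\Z$, it
stands for $\I_\Y\otimes K$. For Hermitian $K$ we then have
\begin{equation}\label{eq:marginal}
\norm{KB}_2^2=\ip{\tr_\Y(BB^*)}{K^2}.
\end{equation}

\subsection{Remarks on exact parallel computation}\label{sec:parallel}

We consider circuits with fan-in two and size $2^{\mathrm{poly}(n)}$ that are
associated with inputs $x$ of length $n$. They are \emph{uniform} if a
polynomial-space machine can print the circuit when given $x$. Borodin
\cite{Bor77} showed that uniform Boolean circuits of polynomial depth can be
evaluated in polynomial space.

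An \emph{arithmetic circuit} has gates $+,-,\times,\div$, starts from rational
constants of polynomial length, and never divides by zero. \emph{The signs of
the outputs of uniform arithmetic circuits of polynomial depth can also be
found in polynomial space.} To see this, store each value as an unreduced
fraction. A gate turns numerators and denominators of $\ell$ bits into ones of
at most $2\ell+1$ bits, so all integers have $2^{\mathrm{poly}(n)}$ bits. Sums
and products of such integers have uniform Boolean circuits of polynomial
depth, and so Borodin's theorem applies.

We store a complex number as its real and imaginary parts. Sums, products,
adjoints, tensor products, and partial traces of $N\times N$ matrices have
arithmetic circuits of depth $O(\log N)$. The inverse of a nonsingular
$N\times N$ matrix has an arithmetic circuit of depth $O(\log^2N)$, by Csanky's
algorithm \cite{Csa76}. All of these circuits can be generated in space
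$O(\log N)$; see \cite{Gat93}.

\section{Two-message proof systems and their semidefinite programs}
\label{sec:qip2}

\subsection{Definition of the class}

We use the definition of \cite{JUW09}. On input $x$, a verifier computes in
polynomial time two unitary circuits $U_x$ and $V_x$. Their gates come from a
fixed finite universal set whose entries have rational real and imaginary
parts. The circuits act on $p$ message qubits, with space $\Y_0$, and $p$
private qubits, with space $\Z_0$, where $p\geq 1$ is polynomially bounded in
$n=|x|$. The verifier prepares $\ket{\psi}=U_x\ket{0^{2p}}$, and the prover
applies any quantum channel to the message qubits. The verifier then applies
$V_x$, measures the first qubit, and accepts on outcome~$1$.

A promise problem $A=(A_\yes,A_\no)$ belongs to $\class{QIP}(2)$ if it has a
verifier whose maximum acceptance probability is at least $2/3$ for
$x\in A_\yes$ and at most $1/3$ for $x\in A_\no$. Fix such a problem, such a
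verifier, and an input $x$.

\subsection{The primal and dual programs}\label{sec:sdp}

The verifier's private state and its accepting projection are
\[
\rho_0=\tr_{\Y_0}\bigl(\ket{\psi}\bra{\psi}\bigr)
\qquad\text{and}\qquad
\Pi_0=V_x^*\bigl(\ket{1}\bra{1}\otimes\I\bigr)V_x .
\]
The states $\sigma_0$ on $\Y_0\otimes\Z_0$ that the prover can produce are
exactly those with $\tr_{\Y_0}(\sigma_0)=\rho_0$. Indeed, the prover cannot
change the private state. Conversely, a purification of such a $\sigma_0$ also
purifies $\rho_0$, so it can be obtained from $\ket{\psi}$ by an isometry on
the prover's side \cite[Theorem~2.12]{Wat18}. Thus, as in \cite{KW00}, the
maximum acceptance probability is the value of the primal problem below.
\[
\begin{array}{rl@{\qquad\qquad}rl}
\multicolumn{2}{c}{\text{Primal}\qquad\qquad}&\multicolumn{2}{c}{\text{Dual}}\\[1mm]
\text{maximize}&\ip{\Pi_0}{\sigma_0}&\text{minimize}&\ip{\rho_0}{H}\\
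\text{subject to}&\tr_{\Y_0}(\sigma_0)=\rho_0,&\text{subject to}&\I_{\Y_0}\otimes H\ge\Pi_0,\\
&\sigma_0\ge0.&&H\text{ Hermitian on }\Z_0.
\end{array}
\]
By Slater's theorem \cite[Theorem~1.18]{Wat18}, the two values agree whenever
the primal is feasible and the dual is strictly feasible. Here we may take
$\sigma_0=\ket{\psi}\bra{\psi}$ and $H=2\I$.

\section{Overview of the simulation}\label{sec:overview}

The simulation has two steps.
\begin{enumerate}
\item Take several copies of the protocol, obtaining a private state $\rho$ and
an accepting projection $\Pi$. If $x\in A_\yes$, some state $\sigma$ with
private part $\rho$ is nearly fixed by $\Pi$. If $x\in A_\no$, some projection
$P$ on the private qubits nearly fixes $\rho$ and nearly annihilates the whole
image of $\Pi$.

\item Start with the maximally mixed state on the image of $\Pi$. Look for a
filter on the private qubits that nearly fixes $\rho$ and nearly annihilates
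just the current state. Apply it, project by $\Pi$, and repeat.
\end{enumerate}
If $x\in A_\no$, a good filter always exists, because $P$ is one. If
$x\in A_\yes$, good filters cannot exist for long. Each one shrinks the current
state by a constant factor, yet each one leaves $\sigma$ nearly intact, and the
share of $\sigma$ in the starting state is only exponentially small.

\section{Preparing an instance with small error}\label{sec:prepare}

Let $k$ be a positive integer, to be chosen in Section~\ref{sec:test}, and put
\[
\Y=\Y_0^{\otimes k},\qquad \Z=\Z_0^{\otimes k},\qquad
\rho=\rho_0^{\otimes k},\qquad \eps=0.99^k .
\]
Suppose that each of the $k$ copies of $\Y_0\otimes\Z_0$ is measured with
$\{\Pi_0,\I-\Pi_0\}$, and let $J$ be the number of outcomes $\Pi_0$. Let $\Pi$
be the projection on $\Y\otimes\Z$ that corresponds to the event $J\ge k/2$.

\begin{lemma}\label{lem:gap}
The following statements hold.
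\begin{enumerate}
\item If $x\in A_\yes$, there is a density operator $\sigma$ on $\Y\otimes\Z$
with $\tr_\Y(\sigma)=\rho$ and $\ip{\I-\Pi}{\sigma}\le\eps$.
\item If $x\in A_\no$, there is a projection $P$ on $\Z$ with
$\ip{\rho}{\I-P}\le\eps$ and $\norm{P\Pi}^2\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in A_\yes$, take a primal feasible $\sigma_0$ with
$\ip{\Pi_0}{\sigma_0}\ge2/3$ and let $\sigma=\sigma_0^{\otimes k}$. The $k$
outcomes are then independent, so
\[
\ip{\I-\Pi}{\sigma}=\Pr[J<k/2]\le \operatorname{E}\bigl[2^{k/2-J}\bigr]
\le\bigl(2\sqrt2/3\bigr)^k\le\eps .
\]

If $x\in A_\no$, take a dual feasible $H$ with $\ip{\rho_0}{H}\le0.35$, and let
$G=(\I+H)^{\otimes k}$. Note that $H\ge0$. The operator
$(\I+\Pi_0)^{\otimes k}$ has eigenvalue $2^j$ on the subspace where $J=j$, and
tensor powers preserve the order of positive semidefinite operators. Hence
\[
2^{k/2}\,\Pi\le(\I+\Pi_0)^{\otimes k}\le\I_\Y\otimes G .
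\]
Let $P$ project onto the span of the eigenvectors of $G$ with eigenvalue at
most $1.4^k$. Then $\I-P\le1.4^{-k}G$ and $\norm{PGP}\le1.4^k$, which give
\[
\ip{\rho}{\I-P}\le(1.35/1.4)^k\le\eps
\qquad\text{and}\qquad
\norm{P\Pi}^2=\norm{P\Pi P}\le\bigl(1.4/\sqrt2\bigr)^k\le\eps .
\qedhere
\]
\end{proof}

The operators $\sigma$ and $P$ appear only in the analysis, and are never
computed.

\section{Testing the prepared instance}\label{sec:test}

Let $D=\dim(\Y\otimes\Z)=2^{2pk}$ and $T=\log_2D+2$. Choose $k$ to be the least
positive integer for which
\begin{equation}\label{eq:k}
(2T+1)\sqrt{3\eps}\le\tfrac12 .
\end{equation}
The left side equals $(4pk+5)\sqrt{3\cdot0.99^k}$, so $k=O(\log(p+1))$. The
algorithm is given in Figure~\ref{fig:alg}.

\begin{figure}[ht]
\noindent\hrulefill
\begin{enumerate}
\item Let $B_0=\Pi/D$.
\item For $t=1,\ldots,T$:
\begin{enumerate}
\item Let $\beta_t=\tr_\Y(B_{t-1}B_{t-1}^*)+(\eps/D)\,\I_\Z$.
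\item Solve the linear equation $(\rho+\beta_t)K_t+K_t(\rho+\beta_t)=2\rho$ for
the operator $K_t$ on $\Z$.
\item Let $c_t=\ip{\rho}{(\I-K_t)^2}+\ip{\beta_t}{K_t^2}$ and
$B_t=2\,\Pi K_tB_{t-1}$.
\end{enumerate}
\item \emph{Accept} if $c_t>3\eps$ for some $t$, and \emph{reject} otherwise.
\end{enumerate}
\noindent\hrulefill
\caption{Algorithm to distinguish the two cases of Lemma~\ref{lem:gap}.}
\label{fig:alg}
\end{figure}

\subsection{Two lemmas}

The first lemma shows that step 2(b) finds the best filter, and that this
filter is a contraction. The multiple of the identity in step 2(a) is there
only to make $\beta_t$ positive definite.

\begin{lemma}\label{lem:ls}
Let $\alpha$ be positive semidefinite, let $\beta$ be positive definite, and
let $S=\alpha+\beta$. The equation $SK+KS=2\alpha$ has a unique solution $K$.
It satisfies $0\le K\le\I$, and it minimizes
\[
f(L)=\ip{\alpha}{(\I-L)^2}+\ip{\beta}{L^2}
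\]
over all Hermitian operators $L$.
\end{lemma}

\begin{proof}
In an eigenbasis of $S$, with eigenvalues $s_i>0$, the map $K\mapsto SK+KS$
multiplies entry $(i,j)$ by $s_i+s_j$. So the solution exists, is unique, and
is Hermitian. If $Ku=\lambda u$ with $u\ne0$, the equation gives
$\lambda\,u^*Su=u^*\alpha u$, and therefore $0\le\lambda\le1$. Finally, for
Hermitian $L$,
\[
f(L)=\tr(\alpha)-\tr\bigl((SK+KS)L\bigr)+\tr(SL^2)
=\tr(\alpha)-\tr(SK^2)+\tr\bigl(S(L-K)^2\bigr).
\]
The last term is nonnegative, and it vanishes at $L=K$.
\end{proof}

The second lemma is the usual union bound for gentle measurements, written in
terms of norms.

\begin{lemma}\label{lem:union}
For all contractions $C_1,\ldots,C_m$ and every operator $R$,
\[
\norm{R-C_m\cdots C_1R}_2\le\sum_{j=1}^m\norm{(\I-C_j)R}_2 .
\]
\end{lemma}

\begin{proof}
Apply the triangle inequality to
$R-C_m\cdots C_1R=\sum_{j}C_m\cdots C_{j+1}(\I-C_j)R$.
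\end{proof}

\subsection{Analysis of the algorithm}

By \eqref{eq:marginal} we have
$\norm{K_tB_{t-1}}_2^2\le\ip{\beta_t}{K_t^2}\le c_t$. Together with
\eqref{eq:k}, this shows that
\begin{equation}\label{eq:small}
c_t\le3\eps\quad\Longrightarrow\quad\norm{B_t}_2\le2\sqrt{3\eps}\le1 .
\end{equation}

Suppose first that $x\in A_\no$, and let $P$ be as in Lemma~\ref{lem:gap}. We
have $\norm{B_0}_2\le1$. Assume inductively that $\norm{B_{t-1}}_2\le1$. Since
$B_{t-1}=\Pi B_{t-1}$, it follows that
$\norm{PB_{t-1}}_2^2\le\norm{P\Pi}^2\le\eps$. Comparing $K_t$ with $L=P$ in
Lemma~\ref{lem:ls} gives
\[
c_t\le\ip{\rho}{\I-P}+\norm{PB_{t-1}}_2^2+(\eps/D)\tr(P)\le3\eps ,
\]
and so $\norm{B_t}_2\le1$ by \eqref{eq:small}. Thus $c_t\le3\eps$ for every
$t$, and the algorithm rejects.

Now suppose that $x\in A_\yes$, and assume toward a contradiction that
$c_t\le3\eps$ for every $t$. Let $\sigma$ be as in Lemma~\ref{lem:gap} and let
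$R=\sqrt\sigma$. Then $\norm{R}_2=1$ and $\norm{(\I-\Pi)R}_2^2\le\eps$. Since
$\tr_\Y(RR^*)=\rho$, equation \eqref{eq:marginal} also gives
\[
\norm{(\I-K_t)R}_2^2=\ip{\rho}{(\I-K_t)^2}\le c_t\le3\eps .
\]
Because $2^T=4D$, we have $B_T=4C$, where
\[
C=\Pi K_T\,\Pi K_{T-1}\cdots\Pi K_1\,\Pi
\]
is a product of $2T+1$ contractions. Lemma~\ref{lem:union} and \eqref{eq:k}
yield $\norm{R-CR}_2\le1/2$. Therefore
\[
\norm{B_T}_2\ge4\norm{C}\ge4\norm{CR}_2\ge2 ,
\]
which contradicts \eqref{eq:small}. So the algorithm accepts.

\section{Implementation in polynomial space}\label{sec:implement}

The integer $k$ is found in polynomial time by testing the square of
\eqref{eq:k} for $k=1,2,\ldots$ in turn, and $\log D$ is polynomially bounded
in $n$. The matrices $\rho_0$ and $\Pi_0$ come from multiplying polynomially
many gate matrices and taking a partial trace. The matrix $\rho$ is a tensor
power of $\rho_0$, and $\Pi$ is a sum of at most $2^k$ tensor products of the
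matrices $\Pi_0$ and $\I-\Pi_0$. All of this takes polynomial arithmetic depth.

Each iteration in Figure~\ref{fig:alg} performs a constant number of elementary
matrix operations and solves one linear system in the $D$ entries of $K_t$.
This system is nonsingular by Lemma~\ref{lem:ls}. An iteration therefore has
depth $O(\log^2D)$, and the whole loop has depth $O(\log^3D)$.

The numbers $c_t-3\eps$ are thus the outputs of a uniform arithmetic circuit of
polynomial depth. By Section~\ref{sec:parallel}, their signs can be determined
exactly in polynomial space. This completes the proof that
$\class{QIP}(2)\subseteq\class{PSPACE}$. \qed

\section{Extension to three messages}\label{sec:three}

We now adapt the argument to prove $\class{QIP}(3)\subseteq\class{PSPACE}$.
Since $\class{QIP}=\class{QIP}(3)$ \cite{KW00}, this gives
$\class{QIP}\subseteq\class{PSPACE}$.

With three messages, the prover supplies the initial state of the message
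qubits. The state after $U_x$ can then be any density operator $\tau_0$
supported on the image of the projection
$\Lambda_0=U_x(\I\otimes\ket{0^p}\bra{0^p})U_x^*$. In the primal problem of
Section~\ref{sec:sdp}, $\rho_0$ is replaced by $\tr_{\Y_0}(\tau_0)$, with
$\tau_0$ a new variable. In the dual problem, which remains strictly feasible,
the objective becomes $\norm{\Lambda_0H\Lambda_0}$.

Let $\Lambda=\Lambda_0^{\otimes k}$, and define $\Pi$, $\eps$, and $D$ from $k$
as before. We repeat the proof of Lemma~\ref{lem:gap}, taking
$\tau=\tau_0^{\otimes k}$ in the first case and using
$\norm{\Lambda G\Lambda}\le1.35^k$ in the second. It gives the following.
\begin{enumerate}
\item If $x\in A_\yes$, there are density operators $\tau$ and $\sigma$ with
$\tr_\Y(\tau)=\tr_\Y(\sigma)$, $\ip{\Lambda}{\tau}=1$, and
$\ip{\I-\Pi}{\sigma}\le\eps$.
\item If $x\in A_\no$, there is a projection $P$ on $\Z$ with
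$\norm{(\I-P)\Lambda}^2\le\eps$ and $\norm{P\Pi}^2\le\eps$.
\end{enumerate}
The common private state in the first case is not known to the algorithm, so we
use filters that are gentle whatever that state is.

Work with $2k$ registers, each a copy of $\Y\otimes\Z$. Put
$\Gamma=(\Lambda\otimes\Pi)^{\otimes k}$, $N=D^{2k}$, and
$T=\log_2N+2=4pk^2+2$. Choose the least positive integer $k$ with
\begin{equation}\label{eq:k3}
(T+1)\sqrt{k\eps}+T2^{-k}\le\tfrac12 .
\end{equation}
Again $k=O(\log(p+1))$. Start from $B_0=\Gamma/N$, and do the following for
$t=1,\ldots,T$. Let $\alpha$ be the sum, over the odd-numbered registers, of
the reduced operator of $B_{t-1}B_{t-1}^*$ on that register's copy of $\Z$. Let
$\beta$ be the same sum over the even-numbered registers, plus
$(\eps/D)\I_\Z$. Obtain $K_t$ from Lemma~\ref{lem:ls}, and set
\[
F_t=\bigl(K_t\otimes(\I-K_t)\bigr)^{\otimes k},\qquad
B_t=2\,\Gamma(\I-F_t)B_{t-1},
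\]
where $F_t$ acts on the $2k$ copies of $\Z$. Accept if and only if
$\norm{B_T}_2^2>1$. This algorithm runs in polynomial space for the reasons
given in Section~\ref{sec:implement}.

Suppose that $x\in A_\no$ and, inductively, that $\norm{B_{t-1}}_2\le1$. Since
$B_{t-1}=\Gamma B_{t-1}$, the function $f$ of Lemma~\ref{lem:ls} satisfies
$f(K_t)\le f(P)\le(2k+1)\eps$. Write $F_t$ as a product of $2k$ contractions
$C_j$, one for each register. By \eqref{eq:marginal},
$\sum_j\norm{(\I-C_j)B_{t-1}}_2^2\le f(K_t)$. Lemma~\ref{lem:union}, the
Cauchy--Schwarz inequality, and \eqref{eq:k3} now give
$\norm{B_t}_2\le2(2k+1)\sqrt\eps\le1$. Hence the algorithm rejects.

Suppose that $x\in A_\yes$. Let $\xi=\tr_\Y(\tau)=\tr_\Y(\sigma)$ and
$R=(\sqrt\tau\otimes\sqrt\sigma)^{\otimes k}$. Then $\norm{R}_2=1$ and
$\norm{(\I-\Gamma)R}_2^2\le k\eps$. Since $K_t^2+(\I-K_t)^2\le\I$, we also have
\[
\norm{F_tR}_2^2=\bigl(\ip{\xi}{K_t^2}\,\ip{\xi}{(\I-K_t)^2}\bigr)^k\le4^{-k}.
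\]
The operator $B_T/4$ is a product of $T+1$ copies of $\Gamma$ and the $T$
contractions $\I-F_t$. Lemma~\ref{lem:union} and \eqref{eq:k3} give
$\norm{R-B_TR/4}_2\le1/2$. Hence $\norm{B_T}_2\ge2$, and the algorithm accepts.

\section{Conclusion}\label{sec:conclusion}

We have shown that $\class{QIP}(2)\subseteq\class{PSPACE}$ follows from an
exact iteration of least-squares problems, and that the same method handles
$\class{QIP}$. The method pays for its simplicity by taking tensor powers,
which make the matrices quasi-polynomially larger than those of the original
verifier. This cost does not matter for $\class{PSPACE}$, but it means that we
do not recover the $\class{NC}$ algorithms for explicitly given semidefinite
programs that multiplicative weights provide. Is there an equally simple exact
iteration that avoids tensor powers?

\end{document}
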